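# A Short Proof of the Spectral Large Sieve Inequality for $\mathrm{PGL}_2(\mathbb Z[i])\backslash \mathrm{PGL}_2(\mathbb C)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Qi's spectral large sieve inequality for $\mathrm{PGL}_2(\mathbb Z[i])\backslash \mathrm{PGL}_2(\mathbb C)$ from Bessel's inequality for a single Poincaré series. The proof needs no trace formula, Kloosterman sums or Bessel functions, and it gives the bound with no $\varepsilon$.

## 1. Introduction

The spectral large sieve of Iwaniec [Iw1] and Deshouillers–Iwaniec [DI] was carried over to $\mathbb Q(i)$ by Watt [Wa]. For the group $\mathrm{PGL}_2(\mathbb Z[i])$, Qi [Qi, Theorem 1] sharpened Watt's bound, reaching the expected strength when the spectral parameters fill a square centered at the origin.

Qi's proof is the simplest that we know. It starts from the Kuznetsov formula of Bruggeman and Motohashi [BM] and derives two expressions for the Bessel integral. It then bounds quadratic forms in Kloosterman sums over four ranges of the modulus, using Weil's bound, a hybrid large sieve, Poisson summation and estimates for oscillatory integrals.

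We replace all of these steps by two elementary facts. One is that a non-zero Gaussian integer has modulus at least $1$. The other is that a thin bump function in the Kirillov model is almost invariant under a small rectangle of lower triangular matrices. From the theory of automorphic forms we use only the spectral decomposition and the normalized Fourier expansions, on which the Kuznetsov formula itself rests.

### 1.1. Notation

Let $\mathcal O=\mathbb Z[i]$, $G=\mathrm{PGL}_2(\mathbb C)$, $\Gamma=\mathrm{PGL}_2(\mathcal O)$ and $e[z]=\exp(2\pi i\operatorname{Re}z)$. The letter $n$ denotes a non-zero Gaussian integer. We write $dx$ for Lebesgue measure on $\mathbb C$, and $d^\times y=dy/|y|^2$. Put
$$
\mathrm u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\mathrm h(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad
\mathrm v(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}.
$$
On an open subset of $G$ of full measure, we have the coordinates and Haar measure
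$$
g=\mathrm u(x)\mathrm h(y)\mathrm v(z),\qquad dg=|y|^{-2}\,dx\,d^\times y\,dz. \tag{1.1}
$$
Let $\Gamma_B$ be the upper triangular subgroup of $\Gamma$. It contains $\Gamma_U=\mathrm u(\mathcal O)$ with index $4$.

Give $\mathcal A=\mathbb R\times\mathbb Z$ the product $d\mu$ of Lebesgue and counting measure. For $(\kappa,p)\in\mathcal A$, set $\chi_{i\kappa,p}(y)=|y|^{i\kappa}(y/|y|)^p$ and
$$
\zeta(s,p)=\sum_{(n)}\frac{(n/|n|)^{4p}}{|n|^{2s}},\qquad
\tau_{i\kappa,p}(n)=\sum_{(a)(b)=(n)}\chi_{2i\kappa,4p}(a/b).
$$
Both sums are over ideals, and $\zeta(s,p)$ is continued analytically. The substitution $n\mapsto\bar n$ shows that $\zeta(s,-p)=\zeta(s,p)$.

The unitary principal series $\sigma_{i\kappa,p}$ acts by right translation on functions $\varphi$ satisfying
$$
\varphi(\mathrm u(x)\mathrm h(y)g)=|y|\,\chi_{i\kappa,p}(y)\,\varphi(g). \tag{1.2}
$$
Let $\Pi_c$ be the set of Hecke-invariant irreducible constituents of the cuspidal subspace of $L^2(\Gamma\backslash G)$. Each $\sigma\in\Pi_c$ is isomorphic to some $\sigma_{i\kappa,p}$ and has Hecke eigenvalues $\lambda_\sigma(n)$. Let $\mathcal A(K,P)$ be the box $|\kappa|\le K$, $|p|\le P$, and let $\Pi_c(K,P)$ consist of the $\sigma\in\Pi_c$ whose parameters lie in this box.

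### 1.2. Main Results

For a finitely supported complex sequence $\boldsymbol a=(a_n)$, put $\|\boldsymbol a\|_2^2=\sum_n|a_n|^2$ and
$$
\mathcal C=\sum_{\sigma\in\Pi_c(K,P)}\frac1{L(1,\mathrm{Sym}^2\sigma)}\Big|\sum_n a_n\lambda_\sigma(n)\Big|^2,
$$
$$
\mathcal E=\iint_{\mathcal A(K/2,P/4)}\frac1{|\zeta(1+2i\kappa,2p)|^2}\Big|\sum_n a_n\tau_{i\kappa,p}(n)\Big|^2d\mu(\kappa,p).
$$

**Theorem 1.** *Let $K,P,N\ge1/2$, and suppose that $a_n=0$ for $|n|>N$. Then, with an absolute implied constant,*
$$
\mathcal C+\mathcal E\ll(K^2+P^2+N)(KP+N)\,\|\boldsymbol a\|_2^2. \tag{1.3}
$$

Since $KP\le K^2+P^2$, we have
$$
(K^2+P^2+N)(KP+N)\le\frac{K^2+P^2}{KP}(KP+N)^2\le2(K^2+P^2)\Big(KP+\frac{N^2}{KP}\Big).
$$
Applying Theorem 1 with $\sqrt2N$ in place of $N$ therefore gives Qi's theorem in full.

**Corollary 2** ([Qi, Theorem 1]). *Let $K,P,N\ge1/2$ and $\varepsilon>0$. If $\boldsymbol a$ is supported on $N<|n|\le\sqrt2N$, then*
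$$
\mathcal C+\mathcal E\ll_\varepsilon(K^2+P^2)\Big(KP+K^{1+\varepsilon}+P^{1+\varepsilon}+\frac{N^{2+\varepsilon}}{KP}\Big)\|\boldsymbol a\|_2^2. \tag{1.4}
$$

The sequences in [Qi] are indexed by ideals, which is a special case of ours.

Conversely, (1.4) gives (1.3) up to a factor $(KPN)^\varepsilon$, by a dyadic partition and a suitable enlargement of the smaller of $K$ and $P$. The gain in strength is thus only the removal of $\varepsilon$. For example, when $K=P$, the factor in (1.3) is $O(K^4+N^2)$.

### 1.3. Mean Square of Poincaré Series

For $f\in C_c^\infty(\Gamma_U\backslash G)$, define
$$
\Psi_f(g)=\sum_{\gamma\in\Gamma_U\backslash\Gamma}f(\gamma g).
$$
This sum is locally finite, and $\Psi_f\in C_c^\infty(\Gamma\backslash G)$. The following bound takes the place of the estimates for Kloosterman sums.

**Proposition 3.** *Let $N>0$, and let $R\subset\mathbb C$ be a rectangle with side lengths $A$ and $B$. Suppose that $f$ is supported on elements $\mathrm u(x)\mathrm h(y)\mathrm v(z)$ with $|y|\ge1/N$ and $z\in R$. Then*
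$$
\int_{\Gamma\backslash G}|\Psi_f|^2\,dg\le4(1+2AN)(1+2BN)\int_{\Gamma_U\backslash G}|f|^2\,dg.
$$

### 1.4. Discussion on the Method

The ingredients have well-known sources. Cogdell and Piatetski-Shapiro [CPS] studied Poincaré series through the Kirillov model. Bump functions in that model serve as test vectors in Venkatesh [Ve] and Michel–Venkatesh [MV]. The Lie algebra action on such vectors is used in the same way as here by Blomer and Harcos [BH]. Almost invariance under lower triangular matrices is the idea behind the analytic newvectors of Jana and Nelson [JN].

The closest earlier argument that we know is Jana's large sieve for $\mathrm{PGL}_r(\mathbb Z)$ [Ja, Theorem 5]. It uses analytic newvectors, and treats sums short enough that no off-diagonal terms occur. To allow sums of any length, we count overlaps, as Iwaniec does for the Fourier coefficients of a single cusp form [Iw2, Lemma 2.10, Theorem 3.2]. This count is a form of the spacing of Farey fractions in the classical large sieve.

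Our contribution is to combine these ideas with a test vector adapted to the box $\mathcal A(K,P)$. On this box, the Casimir eigenvalue has real part $O(K^2+P^2)$ but imaginary part only $O(KP)$. A bump function close to the real axis keeps these two sizes separate, and they become the two factors in (1.3).

## 2. Proof of Proposition 3

Cut $R$ into at most $(1+2AN)(1+2BN)$ rectangles with sides at most $1/(2N)$. Fix $g\in G$. Suppose that $\gamma_1,\gamma_2\in\Gamma$ satisfy
$$
\gamma_jg=\mathrm u(x_j)\mathrm h(y_j)\mathrm v(z_j),\qquad |y_j|\ge1/N,
$$
with $z_1$ and $z_2$ in the same small rectangle. Then
$$
\gamma_1\gamma_2^{-1}=\mathrm u(x_1)\begin{pmatrix}y_1/y_2&0\\(z_1-z_2)/y_2&1\end{pmatrix}\mathrm u(-x_2).
$$

The function $\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto c^2/(ad-bc)$ is well defined on $G$ and maps $\Gamma$ into $\mathcal O$. Its value at $\gamma_1\gamma_2^{-1}$ is $(z_1-z_2)^2/(y_1y_2)$, which has modulus at most $1/2$. This value must be zero, so $\gamma_1\gamma_2^{-1}\in\Gamma_B$.

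Each small rectangle therefore accounts for at most four non-zero terms of $\Psi_f(g)$. By Cauchy–Schwarz,
$$
|\Psi_f(g)|^2\le4(1+2AN)(1+2BN)\sum_{\gamma\in\Gamma_U\backslash\Gamma}|f(\gamma g)|^2.
$$
Integrating over $\Gamma\backslash G$ and unfolding proves the proposition. $\square$

## 3. Spectral Decomposition for $\mathrm{PGL}_2(\mathbb Z[i])$

This section records the standard facts that we need.

### 3.1. The Kirillov Model

Let $\sigma=\sigma_{i\kappa,p}$. A vector $\varphi$ as in (1.2) is determined by the function $\Phi(x)=\varphi\begin{pmatrix}0&-1\\1&x\end{pmatrix}$, and its invariant norm is the norm of $\Phi$ in $L^2(\mathbb C)$. Attach to $\varphi$ the function
$$
\xi(y)=|y|\,\overline{\chi_{i\kappa,p}(y)}\int_{\mathbb C}\Phi(x)e[-xy]\,dx, \tag{3.1}
$$
where the Fourier transform is taken in the $L^2$ sense. By Plancherel's theorem, this realizes $\sigma$ unitarily on $L^2(\mathbb C^\times,d^\times y)$. This realization is the Kirillov model. A change of variables gives
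$$
\big(\sigma(\mathrm u(x)\mathrm h(t))\xi\big)(y)=e[xy]\,\xi(ty). \tag{3.2}
$$

Every $\xi\in C_c^\infty(\mathbb C^\times)$ is a smooth vector. Indeed, $\Phi$ is then a Schwartz function, so $\varphi$ extends smoothly by zero across the upper triangular subgroup.

Let $\mathcal B(\sigma)$ be an orthonormal basis of the Kirillov model consisting of $\mathrm{SU}(2)$-finite vectors.

### 3.2. Fourier Coefficients and Bessel's Inequality

We attach automorphic forms to these vectors in two cases.

* **Cusp forms.** For $\sigma\in\Pi_c$, let $\xi\mapsto\phi_{\sigma,\xi}$ be a unitary $G$-isomorphism from the Kirillov model onto the space of $\sigma$ in $L^2(\Gamma\backslash G)$.
* **Eisenstein series.** For $(\kappa,p)\in\mathcal A$ and $\sigma=\sigma_{2i\kappa,4p}$, let $E_{\kappa,p,\xi}(g)$ be the analytic continuation of $\sum_{\gamma\in\Gamma_B\backslash\Gamma}\varphi(\gamma g)$, where $\varphi$ corresponds to $\xi$ as in §3.1.

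**Lemma 4.** *There are absolute constants $c_1,c_2>0$ for which the following hold.*

(i) *Let $\xi\in\mathcal B(\sigma)$, and let $\phi$ be $\phi_{\sigma,\xi}$ or $E_{\kappa,p,\xi}$. Then*
$$
\int_{\mathbb C/\mathcal O}\phi(\mathrm u(x)g)\,e[-nx]\,dx=\rho\,\frac{\lambda(n)}{|n|}\,\big(\sigma(g)\xi\big)(n), \tag{3.3}
$$
*where $\rho$ is independent of $n$, $g$ and $\xi$. In the two cases we have, respectively,*
$$
\lambda=\lambda_\sigma,\quad|\rho|^2=\frac{c_1}{L(1,\mathrm{Sym}^2\sigma)};\qquad\quad
\lambda=\tau_{i\kappa,p},\quad\rho=\frac1{\zeta(1+2i\kappa,2p)}.
$$

(ii) *For every $\Psi\in C_c^\infty(\Gamma\backslash G)$,*
$$
\sum_{\sigma\in\Pi_c}\sum_{\xi\in\mathcal B(\sigma)}|\langle\phi_{\sigma,\xi},\Psi\rangle|^2
+c_2\iint_{\mathcal A}\sum_{\xi\in\mathcal B(\sigma_{2i\kappa,4p})}|\langle E_{\kappa,p,\xi},\Psi\rangle|^2\,d\mu(\kappa,p)\le\|\Psi\|^2. \tag{3.4}
$$

Part (ii) is Parseval's identity for $L^2(\Gamma\backslash G)$ with the constant function omitted. See [GJ] or [Wu, Theorem 2.16], and [BM, §8] for the version on $\mathrm{PSL}_2(\mathcal O)$.

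For cusp forms, (3.3) is the usual relation between Fourier coefficients and Hecke eigenvalues. The value of $|\rho|^2$ is the Rankin–Selberg norm formula [Wu, Lemma 2.10, Proposition 2.13]; see also [MV, Lemma 2.2.3]. These adelic statements apply to $\Gamma\backslash G$ because $\mathbb Q(i)$ has class number one.

For Eisenstein series, we recall the computation of (3.3) in order to confirm the parameters. Put $\chi=\chi_{2i\kappa,4p}$. A matrix of determinant $1$ with bottom row $(c,d)$, where $c\ne0$, lies in $\mathrm u(\mathbb C)\,\mathrm h(c^{-2})\begin{pmatrix}0&-1\\1&d/c\end{pmatrix}$. By unfolding and (3.1), the left side of (3.3) is therefore $\chi(n)|n|^{-1}(\sigma(g)\xi)(n)$ times
$$
\sum_{(c)}\frac{\chi(c)^{-2}}{|c|^2}\sum_{\substack{d\bmod c\\(d,c)=1}}e\Big[\frac{nd}c\Big]
=\frac1{\zeta(1+2i\kappa,-2p)}\sum_{(b)\mid(n)}\chi(b)^{-2}
=\frac{\chi(n)^{-1}\tau_{i\kappa,p}(n)}{\zeta(1+2i\kappa,2p)}.
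$$
The first equality is Ramanujan's identity [BM, (2.18)]. As usual, one computes with $\operatorname{Re}(i\kappa)$ large and then continues analytically.

## 4. Analysis in the Kirillov Model

Put $T=K+P$. As $K,P\ge1/2$, we have
$$
1\le T\le4KP\le T^2. \tag{4.1}
$$
Fix a real function $\eta\in C_c^\infty\big((1,2)\times(-1,1)\big)$ with $\iint\eta^2=1$. Our test vector is
$$
w(s+it)=c_T\sqrt T\,\eta(s,Tt)\qquad(s,t\in\mathbb R),
$$
where $c_T>0$ is chosen so that $\|w\|=1$ in $L^2(\mathbb C^\times,d^\times y)$. The support of $w$ has area at most $2/T$ and lies in $1\le|y|\le\sqrt5$. In particular, $1\le c_T\le\sqrt5$.

**Lemma 5.** *There is an absolute constant $\delta>0$ such that*
$$
\|\sigma_{i\kappa,p}(\mathrm v(z))w-w\|\le\tfrac12
$$
*for all $(\kappa,p)\in\mathcal A(K,P)$ and all $z$ in the rectangle*
$$
R=\Big\{z\in\mathbb C:\ |\operatorname{Re}z|\le\frac\delta{T^2},\ \ |\operatorname{Im}z|\le\frac\delta{KP}\Big\}.
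$$

*Proof.* Write $\sigma=\sigma_{i\kappa,p}$ and $\nu=(p+i\kappa)/2$. We first compute the derivative of $\sigma(\mathrm v(z))w$ at $z=0$.

Let $X^+,H^+,Y^+$ be the operators on smooth vectors obtained by applying $\partial/\partial z$ at $z=0$ to $\sigma(\mathrm u(z))$, $\sigma(\mathrm h(e^z))$, $\sigma(\mathrm v(z))$, respectively. Define $X^-,H^-,Y^-$ in the same way with $\partial/\partial\bar z$. The two Casimir operators
$$
\Omega^\pm=(H^\pm)^2-H^\pm+X^\pm Y^\pm
$$
commute with $\sigma(G)$. For every smooth $\varphi$, (1.2) gives
$$
X^\pm\varphi(1)=0,\qquad H^+\varphi(1)=(\tfrac12+\nu)\varphi(1),\qquad H^-\varphi(1)=(\tfrac12-\bar\nu)\varphi(1).
$$
Hence $\Omega^+=\nu^2-\frac14$ and $\Omega^-=\bar\nu^2-\frac14$.

In the Kirillov model, (3.2) gives
$$
X^+=\pi iy,\qquad X^-=\pi i\bar y,\qquad H^+=y\,\partial_y,\qquad H^-=\bar y\,\partial_{\bar y}.
$$
We may now solve the two Casimir equations for $Y^\pm w$. Since $w$ is real, the result is
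$$
\pi i\,Y^+w=Dw,\qquad\pi i\,Y^-w=\overline{Dw},\qquad\text{where}\quad Dw=\frac{\nu^2-\frac14}{y}\,w-y\,\partial_y^2w.
$$
For real $r$, the derivative of $\sigma(\mathrm v(rz))w$ with respect to $r$ is $\sigma(\mathrm v(rz))(zY^++\bar zY^-)w$. Integrating over $0\le r\le1$ and using unitarity, we get
$$
\|\sigma(\mathrm v(z))w-w\|\le\|(zY^++\bar zY^-)w\|=\frac2\pi\,\|\operatorname{Re}(z\,Dw)\|. \tag{4.2}
$$

It remains to bound the real and imaginary parts of $Dw$ separately. In the following formulas, each $O$-term is real. For $y=s+it$ in the support of $w$,
$$
\begin{aligned}
y^{\pm1}&=O(1)+i\,O(1/T),\\
4\nu^2-1=(p^2-\kappa^2-1)+2i\kappa p&=O(T^2)+i\,O(KP),\\
4\,\partial_y^2w=(w_{ss}-w_{tt})-2i\,w_{st}&=\sqrt T\,\big(O(T^2)+i\,O(T)\big).
\end{aligned}
$$
Multiplying out, and using $w=O(\sqrt T)$ and (4.1), we find
$$
Dw=\sqrt T\,\big(O(T^2)+i\,O(KP)\big).
$$
The support of $w$ has measure $O(1/T)$, so the right side of (4.2) is
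$$
O\big(T^2|\operatorname{Re}z|+KP\,|\operatorname{Im}z|\big).
$$
This is at most $1/2$ on $R$ if $\delta$ is small enough. $\square$

## 5. Proof of Theorem 1

Let $w$ and $R$ be as in §4. By rescaling a fixed bump function, choose a smooth $\beta\ge0$ supported in $R$ with
$$
\int\beta(z)\,dz=1,\qquad\int\beta(z)^2\,dz\ll T^2KP.
$$
Define $f\in C_c^\infty(\Gamma_U\backslash G)$ by
$$
f(\mathrm u(x)\mathrm h(y)\mathrm v(z))=\beta(z)\,|y|^2\sum_n\bar a_n\,|n|\,w(ny)\,e[nx],
$$
and by $f=0$ outside the coordinate chart (1.1). We shall apply (3.4) to $\Psi_f$.

**The norm of $\Psi_f$.** By (1.1), orthogonality on $\mathbb C/\mathcal O$ and the substitution $y\mapsto y/n$,
$$
\int_{\Gamma_U\backslash G}|f|^2\,dg=\|\boldsymbol a\|_2^2\int\beta(z)^2\,dz\int|y|^2w(y)^2\,d^\times y\ll T^2KP\,\|\boldsymbol a\|_2^2.
$$
If $a_nw(ny)\ne0$, then $|y|\ge1/|n|\ge1/N$. Thus Proposition 3 applies with $A=2\delta/T^2$ and $B=2\delta/(KP)$, and gives
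$$
\|\Psi_f\|^2\ll(T^2+N)(KP+N)\,\|\boldsymbol a\|_2^2. \tag{5.1}
$$

**The spectral coefficients of $\Psi_f$.** Take either $\sigma\in\Pi_c(K,P)$, or $\sigma=\sigma_{2i\kappa,4p}$ with $(\kappa,p)\in\mathcal A(K/2,P/4)$. In both cases the parameters of $\sigma$ lie in $\mathcal A(K,P)$. For $\xi\in\mathcal B(\sigma)$, let $\phi_\xi$ be the corresponding cusp form or Eisenstein series. Unfolding, and integrating over $x$ by (3.3) and (3.2), we obtain
$$
\langle\phi_\xi,\Psi_f\rangle=\int_{\Gamma_U\backslash G}\phi_\xi\,\bar f\,dg
=\rho\sum_na_n\lambda(n)\int\beta(z)\int\big(\sigma(\mathrm v(z))\xi\big)(ny)\,w(ny)\,d^\times y\,dz.
$$
The inner integral equals $\langle\sigma(\mathrm v(z))\xi,w\rangle$, which does not depend on $n$. Therefore
$$
\langle\phi_\xi,\Psi_f\rangle=\rho\,\langle\xi,w_\sigma\rangle\sum_na_n\lambda(n),\qquad\text{where}\quad w_\sigma=\int\beta(z)\,\sigma(\mathrm v(-z))w\,dz.
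$$
Since $R=-R$, Lemma 5 gives $\|w_\sigma-w\|\le1/2$, and so $\|w_\sigma\|\ge1/2$. Summing over the orthonormal basis,
$$
\sum_{\xi\in\mathcal B(\sigma)}|\langle\phi_\xi,\Psi_f\rangle|^2
=\|w_\sigma\|^2\,|\rho|^2\Big|\sum_na_n\lambda(n)\Big|^2
\ge\frac{|\rho|^2}4\Big|\sum_na_n\lambda(n)\Big|^2. \tag{5.2}
$$

**Conclusion.** Insert (5.2) into (3.4), with the values of $\rho$ and $\lambda$ from Lemma 4, and drop the rest of the spectrum by positivity. Together with (5.1), this gives
$$
c_1\,\mathcal C+c_2\,\mathcal E\le4\|\Psi_f\|^2\ll(T^2+N)(KP+N)\,\|\boldsymbol a\|_2^2.
$$
As $T^2\le2(K^2+P^2)$, the bound (1.3) follows. $\square$

## References

[BH] V. Blomer and G. Harcos, *The spectral decomposition of shifted convolution sums*, Duke Math. J. 144 (2008).

[BM] R. W. Bruggeman and Y. Motohashi, *Sum formula for Kloosterman sums and fourth moment of the Dedekind zeta-function over the Gaussian number field*, Funct. Approx. Comment. Math. 31 (2003); arXiv:math/0205066.

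[CPS] J. W. Cogdell and I. Piatetski-Shapiro, *The Arithmetic and Spectral Analysis of Poincaré Series*, Academic Press, 1990.

[DI] J.-M. Deshouillers and H. Iwaniec, *Kloosterman sums and Fourier coefficients of cusp forms*, Invent. Math. 70 (1982).

[GJ] S. Gelbart and H. Jacquet, *Forms of $\mathrm{GL}(2)$ from the analytic point of view*, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979.

[Iw1] H. Iwaniec, *Fourier coefficients of cusp forms and the Riemann zeta-function*, Séminaire de Théorie des Nombres de Bordeaux, 1979–1980.

[Iw2] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

[Ja] S. Jana, *Applications of analytic newvectors for $\mathrm{GL}(n)$*, Math. Ann. 380 (2021); arXiv:2001.09640.

[JN] S. Jana and P. D. Nelson, *Analytic newvectors for $\mathrm{GL}_n(\mathbb R)$*, arXiv:1911.01880.

[MV] P. Michel and A. Venkatesh, *The subconvexity problem for $\mathrm{GL}_2$*, Publ. Math. IHÉS 111 (2010).

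[Qi] Z. Qi, *On the spectral large sieve inequality for $\mathrm{PGL}_2(\mathbb Z[i])\backslash\mathrm{PGL}_2(\mathbb C)$*, arXiv:2404.09085.

[Ve] A. Venkatesh, *Sparse equidistribution problems, period bounds and subconvexity*, Ann. of Math. 172 (2010).

[Wa] N. Watt, *Spectral large sieve inequalities for Hecke congruence subgroups of $\mathrm{SL}(2,\mathbb Z[i])$*, J. Number Theory 140 (2014); arXiv:1302.3112.

[Wu] H. Wu, *Burgess-like subconvex bounds for $\mathrm{GL}_2\times\mathrm{GL}_1$*, Geom. Funct. Anal. 24 (2014); arXiv:1209.5950.

Where an arXiv identifier is given, statement numbers refer to the arXiv version.
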